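# A Short Proof for Recoloring Bipartite Graphs with Costly Extra Colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online vertex recoloring, edges arrive one at a time among initially colored vertices, and an algorithm pays for the color changes that keep the coloring proper. Patt-Shamir, Rosén and Umboh proved that on bipartite graphs of maximum degree $\Delta$ and largest bond size $\beta$, an algorithm with $\Delta$ extra colors of cost at most $D$ can be $O(\log D+\beta^2)$-competitive against the best 2-coloring. We give a short proof of this theorem from first principles. Our algorithm groups the vertices into clusters and lets each cluster alternate between its two colorings under a doubling budget. The analysis counts the clusters that reach each budget. A further doubling argument reduces the term $\beta^2$ to $\log\beta$, without knowledge of $\beta$.

## 1 Introduction

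**Motivation.** Jobs that share a pool of machines sometimes have to be kept apart, and the need may come to light only while they run. Azar, Machluf, Patt-Shamir and Touitou [1] modeled this as *vertex recoloring*: jobs are vertices, machines are colors, conflicts are edges that arrive online, and every change of color is paid for. With two colors and $n$ vertices, the best competitive ratio is $\Theta(\log n)$.

Patt-Shamir, Rosén and Umboh [5] asked what the online algorithm gains from additional, more expensive colors. Their main theorem removes the dependence on $n$ for graphs whose bonds (minimal edge cuts) are small. Its proof builds on the algorithm of [1] and on two lemmas from its analysis. It adds a four-case charging scheme, an evolving family of witness sets, and a second algorithm that saves the last extra color. We give a different algorithm for which none of these is needed.

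**Our results.** We prove the main theorem of [5] with explicit constants. All logarithms are to base 2.

**Theorem 1** (cf. [5, Theorem 2]). *Let the final graph be bipartite, with maximum degree at most $\Delta$ and no bond of more than $\beta$ edges. There is a deterministic online algorithm that uses $\Delta$ special colors, each of cost at most $D$, and has competitive ratio at most*
$$8\log D+4\beta(\beta+1)+16=O(\log D+\beta^2).$$

The algorithm runs in polynomial time and is not told $\beta$. The same is true of the algorithm behind the following improvement, which the proof of Theorem 1 does not use.

**Theorem 2.** *Under the same hypotheses and with the same colors, there is a deterministic online algorithm with competitive ratio at most $160\log\big(\beta(\beta+1)D\big)$.*

**Our techniques.** A connected bipartite graph has only two proper 2-colorings, and their distances from the initial coloring can only grow as the graph grows. We choose between them as one searches for a point on a line: follow one until it exhausts a budget of $2^r$, then switch to the other and double the budget.

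We run this search in each of several connected clusters, and call $r$ the *level* of the cluster. When two clusters meet, the one of lower level adapts its colors to the other. The algorithm pays $O(2^r)$ while a cluster is at level $r$, and the optimum pays $\Omega(2^r)$ inside that cluster. Hence each level costs $O(\mathrm{OPT})$ in total.

Two clusters whose levels both exceed $\log D$ are never merged, so the costs of the high levels form geometric series. There are only $O(\mathrm{OPT}/D)$ such clusters. The bond bound then leaves few edges between them, and we can afford to handle these edges with special colors.

**Related work.** The only earlier proof of Theorem 1 that we know is that of [5], and we keep its outline: maintain a 2-coloring that ignores edges between expensive parts of the graph, treat those edges greedily with special colors, and apply an inequality on bonds twice. That inequality (Lemma 6 below) comes from [5], as does the idea of returning to a basic color when all special colors are blocked. We reprove the inequality using the textbook notion of fundamental bonds [3, Section 4.3]. The same paper shows that a ratio of $\Omega(\log D)$ is unavoidable even on paths.

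The closest predecessors of our rule for basic colors are the algorithms of [1] and of Rajaraman and Wasim [6], whose analyses are driven by the growth of component sizes or weights. In [6], a lighter component adapts to a heavier one, and a component is recolored optimally when its weight has grown by a constant factor. Our rule looks only at the distance from the initial coloring. It combines the doubling strategy for search on a line [2] with union by rank [7], and Lemma 5(b) is the analogue of the usual bound on the number of nodes of a given rank. Theorem 2 uses the standard technique of doubling a guess [4].

**Paper organization.** Section 2 defines the problem. Section 3 proves Theorem 1, and Section 4 derives Theorem 2. We conclude in Section 5.

## 2 Problem Statement and Notation

**Problem statement.** There are two *basic* colors, 1 and 2, of cost 1 each, and $\Delta$ *special* colors with costs in $[1,D]$. An instance consists of a vertex set $V$, an initial coloring $c_0:V\to\{1,2\}$, and a sequence of distinct edges. In *step* $i$ the $i$th edge arrives, and the algorithm must output a proper coloring $c_i$ of the graph $G_i$ formed by the first $i$ edges. For every vertex $v$ with $c_i(v)\ne c_{i-1}(v)$, it pays the cost of the color $c_i(v)$.

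The final graph $G$ is bipartite and has maximum degree at most $\Delta$. We write $\mathrm{OPT}$ for the least number of vertices on which a proper coloring $V\to\{1,2\}$ of $G$ differs from $c_0$. An algorithm has competitive ratio at most $\rho$ if it pays at most $\rho\cdot\mathrm{OPT}$ on every instance.

**Additional notation.** For the analysis, fix an optimal coloring $c^*$ and let
$$W=\{v\in V: c^*(v)\neq c_0(v)\},\qquad\text{so that } |W|=\mathrm{OPT}.$$
A vertex set is *connected* if it induces a connected subgraph.

**Graph bond.** Split a connected component of $G$ into two nonempty connected sets. The edges between the two sets form a *bond*. Throughout, $\beta\ge1$ is an upper bound on the number of edges in a bond of $G$.

## 3 Non-Uniform Cost

In this section we prove Theorem 1. The algorithm has an integer parameter $L\ge1$, which we eventually set to about $\log D$.

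### 3.1 Algorithm $\mathcal S_L$: Specification

The algorithm maintains a partition of $V$ into *clusters* and an auxiliary *shadow* coloring $s:V\to\{1,2\}$. We use the following terms.

- A vertex $v$ is **displaced** if $s(v)\ne c_0(v)$. The number of displaced vertices in a cluster $C$ is $d(C)$.
- To **flip** a cluster is to change the shadow color of each of its vertices.
- An edge is **bad** if either (i) its endpoints are both plain and lie in different clusters, or (ii) its endpoints are both special and have the same color. Plain and special vertices are defined in the box below.

> **Algorithm $\mathcal S_L$**
>
> **State:**
> - Each cluster $C$ has a *level* $r(C)$. Initially the clusters are singletons of level 0, and $s=c_0$.
> - Each vertex is either *plain*, in which case its color is its shadow color, or *special*, in which case it holds a special color. Initially all vertices are plain.
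>
> **Action:** Let the new edge be $uv$, with $u$ in cluster $A$ and $v$ in cluster $B$, named so that $r(A)\ge r(B)$.
>
> 1. If $A\ne B$ and $r(B)<L$:
>    - **Absorb $B$.** If $s(u)=s(v)$, flip $B$. Then move the vertices of $B$ into $A$. Cluster $A$ keeps its name and level, and $B$ ceases to exist.
>    - While $d(A)\ge 2^{r(A)}$, **promote $A$**: flip $A$ and increase $r(A)$ by 1.
> 2. If $uv$ is bad, **repair $u$**: make $u$ special, with a special color that none of its neighbors holds. If there is no such color, make $u$ plain.
> 3. Output the resulting coloring.

The while loop terminates because $d(A)\le|V|$. Only the coloring at the end of a step is output, so intermediate flips cost nothing.

Call a cluster **permanent** if its level is at least $L$. Such a cluster is never absorbed. Note also that the level of the cluster containing a given vertex never decreases.

### 3.2 Analysis

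We regard each absorption and each promotion as a single operation, and our invariants hold between operations. We begin with correctness.

**Lemma 3.** *Every cluster $C$ is connected, and $s$ agrees with $c^*$ either everywhere on $C$ or nowhere on $C$.*

**Proof.** Both properties hold for singletons and are preserved by flips. When $A$ absorbs $B$, the edge $uv$ connects them. At that point $s(u)\ne s(v)$ and $c^*(u)\neq c^*(v)$, so $s$ agrees with $c^*$ at $u$ exactly when it does at $v$. ∎

**Lemma 4.** *Algorithm $\mathcal S_L$ outputs a proper coloring in every step.*

**Proof.** We show by induction that no edge is bad at the end of a step. Line 1 only merges clusters and changes shadow colors, so it makes no old edge bad. Thus only $uv$ can be bad when Line 2 is reached.

A repair affects only the edges at $u$, and it leaves none of them bad. This is clear if $u$ receives a special color that no neighbor holds. Otherwise its at most $\Delta$ neighbors hold all $\Delta$ special colors. Then every neighbor is special, while $u$ becomes plain.

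Now consider an edge that is not bad. If it has a special endpoint, its endpoints have different colors. If both endpoints are plain, they lie in one cluster, where $s$ is proper by Lemma 3. ∎

We turn to the cost. The key point is that a high level certifies a high cost for the optimum. For $r\ge1$, let $N_r$ be the number of promotions to level $r$ in the whole execution.

**Lemma 5.** *Let $r\ge1$.*

*(a) A cluster of level $r$ contains at least $2^r/4$ vertices of $W$.*

*(b) $N_r\le 4\,\mathrm{OPT}/2^r$.*

**Proof.** We claim that a cluster of level $j\ge0$ has at least $2^{j-1}$ undisplaced vertices and, if $j\ge1$, at least $2^{j-2}$ displaced ones. This holds initially, and absorbing another cluster decreases neither count. Just before a promotion from level $j$, there are at least $2^j$ displaced vertices and at least $2^{j-1}$ undisplaced ones. The flip exchanges these two counts, which gives the claim for level $j+1$.

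By Lemma 3, the vertices of $W$ in a cluster are exactly its displaced vertices or exactly its undisplaced ones. This proves (a).

Since the level of a vertex's cluster never decreases, each vertex takes part in at most one promotion to level $r$. By (a), each such promotion involves at least $2^r/4$ vertices of $W$. This proves (b). ∎

The bond size enters only through the next lemma.

**Lemma 6.** *If $C_1,\dots,C_k$ are $k\ge1$ disjoint nonempty connected sets in $G$, then at most $\beta(k-1)$ edges join two different sets.*

**Proof.** Discard the components of $G$ that meet no $C_i$. While some vertex is uncovered, add an uncovered vertex to a set that contains one of its neighbors. The sets stay connected, and the number of edges between them does not decrease.

Now contract each set to a node and take a spanning tree in each component. These trees have at most $k-1$ edges in total. Deleting one tree edge splits a tree in two. This splits the corresponding component of $G$ into two connected sets, and so defines a bond. An edge between $C_i$ and $C_j$ belongs to the bond defined by any edge on the tree path from $C_i$ to $C_j$. Hence at most $k-1$ bonds cover all the edges in question. ∎

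We can now bound the two sources of cost, repairs and changes of shadow color.

**Lemma 7.** *There are at most $\beta(\beta+1)N_L$ repairs.*

**Proof.** Each repair is triggered by the arriving edge. If that edge is bad of type (i), then Line 1 did not merge the clusters of its endpoints, so both are permanent. The edge therefore still joins two different permanent clusters at the end of the execution. There are $N_L$ of these, so by Lemmas 3 and 6 there are at most $\beta N_L$ repairs of type (i).

Let $X$ be the set of vertices that are ever special. A plain vertex becomes special only in a repair of type (i), so $|X|\le\beta N_L$. A repair of type (ii) is triggered by an edge with both endpoints in $X$. By Lemma 6, applied to the singletons of $X$, there are at most $\beta|X|\le\beta^2N_L$ such edges. ∎

A *shadow change* is a pair consisting of a step and a vertex whose shadow colors at the start and at the end of that step differ.

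**Lemma 8.** *There are at most $8(L+1)\,\mathrm{OPT}$ shadow changes.*

**Proof.** Call a shadow change a *departure* if it leaves the vertex displaced. The changes of each vertex alternate, starting with a departure, so at least half of all changes are departures.

Charge each departure to the pair $(C,r)$, where $C$ is the vertex's cluster at the end of the step and $r$ is its level at that time. As long as $C$ exists and stays at level $r$, its members keep their shadow colors. So the departures charged to $(C,r)$ belong to distinct vertices, all of which are still displaced after the last step that ends with $C$ at level $r$. The while loop ensures that $d(C)<2^r$ at that time. Thus $(C,r)$ is charged fewer than $2^r$ times. In particular, nothing is charged at level 0, and the number of departures is at most $\sum_{r\ge1}2^rN_r$.

By Lemma 5(b), each term with $r<L$ is at most $4\,\mathrm{OPT}$. The terms with $r\ge L$ count promotions of clusters that survive to the end. If such a cluster $C$ has final level $t$, then by Lemma 5(a) it contributes
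$$\sum_{r=L}^{t}2^r<2^{t+1}\le 8\,|C\cap W|.$$
The final clusters are disjoint, so these terms total at most $8\,\mathrm{OPT}$. Altogether there are at most $4(L-1)\,\mathrm{OPT}+8\,\mathrm{OPT}=4(L+1)\,\mathrm{OPT}$ departures. ∎

**Proof of Theorem 1.** The colorings are proper by Lemma 4. A vertex whose color changes in a step is either repaired, at cost at most $D$, or is plain and undergoes a shadow change, at cost 1. Lemmas 8, 7 and 5(b) therefore give
$$\mathrm{cost}(\mathcal S_L)\le\left(8(L+1)+\frac{4\beta(\beta+1)D}{2^L}\right)\mathrm{OPT}.\tag{1}$$
Take $L=\lfloor\log D\rfloor+1$, so that $2^L>D$. ∎

## 4 Logarithmic Dependence on the Bond Size

Let $\lambda=\log\big(\beta(\beta+1)D\big)\ge1$. By (1), Algorithm $\mathcal S_L$ has ratio at most $8L+12\le20L$ whenever $L\ge\lambda$. Since $\beta$ is unknown, we search for a suitable $L$ by doubling.

**Proof of Theorem 2.** Let $\mathrm{cost}_L(i)$ be the cost of $\mathcal S_L$ on the first $i$ edges, and let $\mathrm{OPT}_i\le\mathrm{OPT}$ be the optimum for $G_i$. Both can be computed in step $i$ in polynomial time. Start with $L=1$. In step $i$, double $L$ until
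$$\mathrm{cost}_L(i)\le20L\cdot\mathrm{OPT}_i,\tag{2}$$
and output the coloring that $\mathcal S_L$ produces for $G_i$.

By Lemma 6 with $k=2$, the bonds of $G_i$ also have at most $\beta$ edges, so (1) applies to every prefix of the input. Hence (2) holds whenever $L\ge\lambda$, and $L$ always stays below $2\lambda$.

Routing each switch between two values of $L$ through the coloring $c_0$ cannot lower the cost. Fix a value $L$ that is used, and let $i$ be the last step that uses it. Moving from $c_0$ to the coloring of $\mathcal S_L$ and then following $\mathcal S_L$ up to step $i$ costs at most $\mathrm{cost}_L(i)$. Returning to $c_0$ costs at most as much again, since $\mathcal S_L$ has paid at least 1 for every vertex that is not in its initial color. By (2), this value of $L$ accounts for at most $40L\cdot\mathrm{OPT}$.

The values used are distinct powers of two below $2\lambda$, so their sum is less than $4\lambda$. The total cost is at most $160\lambda\cdot\mathrm{OPT}$. ∎

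## 5 Conclusions

We have reproved the main theorem of [5] using one integer per cluster. The level bounds the algorithm's cost from above, bounds the optimal cost from below, and decides which cluster yields in a merge. The argument also lowers the dependence on the bond size from quadratic to logarithmic. The degree bound is used only in the repair rule, and it would be interesting to know how few special colors suffice for the same ratio.
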